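\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\haar}{\mathcal{L}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{Measure contraction properties of spaces modelled on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

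\begin{abstract}
A corank 1 Carnot group of rank $k$ satisfies the $\MCP(0,N)$ exactly when $N\geq k+3$. We show that this number is an obstruction for general metric measure spaces. If an $\MCP(K,N)$ space with negligible cut loci admits a Lipschitz map of full horizontal rank into a non-abelian Carnot group of rank $k$, then $N\geq k+3$. If the target is the Engel group, no such map exists, for any $N$ and with no assumption on cut loci.

The measure contraction property is not invariant under bi-Lipschitz changes of distance, but these obstructions are. We deduce a sharp form of the Cheeger--Gromoll theorem: a group quasi-isometric to an $\MCP(0,N)$ space with $N<5$ is virtually abelian. We also prove that $\MCP(K,N)$ spaces of analytic dimension one are rectifiable, which rules out Laakso spaces.
\end{abstract}

\maketitle

\section{Summary of the results}

In this paper a \emph{metric measure space} $(X,d,\mu)$ is a proper geodesic space with a Radon measure of full support. We denote by $\Geo(X)$ the set of minimizing geodesics $\gamma:[0,1]\to X$ with constant speed, by $|\gamma|$ their length, and by $e_t(\gamma)=\gamma_t$ the evaluation maps. The space has \emph{negligible cut loci} if every $x$ is joined to $\mu$-almost every $y$ by a unique geodesic. We assume this only where it is stated.

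Let $N>1$. For $K<0$, $t\in[0,1]$ and $l>0$, set
\[
\beta_t(l):=t\left[\frac{\sinh\big(tl\sqrt{-K/(N-1)}\big)}{\sinh\big(l\sqrt{-K/(N-1)}\big)}\right]^{N-1},
\]
and set $\beta_t(l):=t^N$ if $K=0$ or $l=0$.

\begin{definition}[Ohta \cite{Ohta}]\label{d:MCP}
The space $(X,d,\mu)$ satisfies the \emph{measure contraction property} $\MCP(K,N)$ if, for each $x\in X$ and each Borel set $A$ with $0<\mu(A)<\infty$, there is a measure $\pi$ on the geodesics starting at $x$ such that
\[
(e_1)_\#\pi=\mu|_A,\qquad (e_t)_\#\big(\beta_t(|\gamma|)\,\pi\big)\leq\mu\quad\forall t\in[0,1].
\]
\end{definition}

The condition with $K>0$ implies the one with $K=0$, so it is enough to treat $K\leq0$. Essentially non-branching $\MCP(K,N)$ spaces have negligible cut loci \cite{CM}.

\subsection{Previous results}
Juillet \cite{Juillet} found that the three-dimensional Heisenberg group satisfies the $\MCP(0,N)$ precisely for $N\geq5$. Rizzi \cite{Rizzi} obtained the threshold $k+3$ for all corank 1 Carnot groups of rank $k$, and explained it through the geodesic dimension, which is a general lower bound for $N$. Further bounds are in \cite{Rifford,BaRi,NGZ}. All Carnot groups of step 2 satisfy some $\MCP(0,N)$ \cite{BadRif}, while Borza and Rizzi \cite{BoRi} discovered that the Engel group satisfies none.

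These results concern the Carnot--Carath\'eodory distance and the Haar measure, and they are sensitive to the distance. The $\ell^p$ Heisenberg groups are all bi-Lipschitz equivalent, yet some of them satisfy no $\MCP$, and some have geodesic dimension less than $5$ \cite{BT}. One may therefore ask whether another distance or another measure could lower the threshold $k+3$, or repair the Engel group. More broadly, one would like to know which non-Euclidean geometries can occur in an $\MCP(K,N)$ space at all, and for which $N$.

Two lines of work bear on this question. Borza, Magnabosco, Rossi and Tashiro \cite{BMRT} proved that $N\geq5$ for every left-invariant sub-Finsler distance on the three-dimensional Heisenberg group with Haar measure, and that $N=5$ forces the distance to be sub-Riemannian. Li \cite{Li}, improving on \cite{MMR}, proved that $\MCP(K,N)$ spaces with finite upper $N$-density are rectifiable. For the stronger condition $\mathrm{CD}(K,N)$, non-abelian sub-Finsler Carnot groups with Haar measure are excluded in \cite{MR}.

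\subsection{The number $k+3$}
By Eriksson-Bique \cite{EB} and Cheeger \cite{Cheeger}, Lipschitz functions on an $\MCP(K,N)$ space $X$ have a differential almost everywhere. It is a linear form on a normed space $T_xX$ of finite dimension, called the \emph{analytic dimension}. Let $G$ be a Carnot group of rank $k$, and let $p:G\to\R^k$ be the projection on the first layer.

\begin{definition}
A Lipschitz map $f$ from a Borel subset of $X$ to $G$ is \emph{non-degenerate} if the differential of $p\circ f$ maps $T_xX$ onto $\R^k$ for all $x$ in a set of positive measure.
\end{definition}

The map need not be injective, and no relation between $\mu$ and the Haar measure is required.

\begin{theorem}\label{t:main}
Let $(X,d,\mu)$ be an $\MCP(K,N)$ space with negligible cut loci. If it admits a non-degenerate Lipschitz map into a non-abelian Carnot group of rank $k$, then
\[
N\geq k+3.
\]
For $k=2$ the assumption on cut loci can be dropped.
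\end{theorem}

By \cite{Rizzi}, the identity map of a corank 1 group gives equality for every $k\geq2$. The last sentence of the theorem uses \cite{BMRT}.

The proof produces a measure contraction on the group itself, with the Haar measure and a sub-Finsler norm over which we have no control. There is then no exponential map whose Jacobian one could compute. We use instead a regularity statement valid for every norm: at almost every time, a geodesic sweeps an area $O(t^3)$ in time $t$ (Lemma~\ref{l:cubic}).

\subsection{The Engel group}

\begin{theorem}\label{t:engel}
No $\MCP(K,N)$ space, for any $K$ and $N$, admits a non-degenerate Lipschitz map into the Engel group.
\end{theorem}

The theorem applies to every target with an Engel quotient, such as the groups of rank 2 and step at least 3, and the free groups of step at least 3. For Carnot--Carath\'eodory distances, the failure of the $\MCP$ on such groups is proved in \cite{BoRi} under the minimizing Sard property, starting from the optimal synthesis of the Martinet structure. Our argument uses neither.

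\subsection{Tangent cones and cones at infinity}
A \emph{limit} of an $\MCP(K,N)$ space $X$ is a pointed measured Gromov--Hausdorff limit of spaces $(X,\lambda_jd,c_j\mu,x_j)$, where $K\lambda_j^{-2}\to0$ and $c_j$ gives measure one to the unit ball at $x_j$. Tangent cones are limits, and so are cones at infinity when $K=0$.

\begin{cor}\label{c:bilip}
Let $X$ be an $\MCP(K,N)$ space. Assume that some limit of $X$ is bi-Lipschitz equivalent to a non-abelian Carnot group $G$, of topological dimension $n$ and Hausdorff dimension $Q$. Then $G$ has no Engel quotient, and $N\geq5$. If $X$ has negligible cut loci, then
\[
N\geq\max\{Q,\,n+2\}.
\]
\end{cor}

The hypothesis holds if an open subset of $X$ is bi-Lipschitz equivalent to an open subset of $G$, and also if $K=0$ and $X$ is quasi-isometric to $G$. Thus, on a corank 1 group of rank $k$, the number $k+3$ is the least exponent among all bi-Lipschitz equivalent geodesic distances and all measures with negligible cut loci. On the Engel group, no such distance and no measure satisfy an $\MCP$, whatever the cut loci.

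By Cheeger and Gromoll \cite{CG}, the fundamental group of a closed manifold with $\mathrm{Ric}\geq0$ is virtually abelian. Their proof rests on the splitting theorem, which is false under the $\MCP$. The conclusion survives below a sharp threshold.

\begin{cor}\label{c:groups}
Let $\Gamma$ be a finitely generated group quasi-isometric to an $\MCP(0,N)$ space $X$. If $N<5$, then $\Gamma$ is virtually abelian. In general $\Gamma$ is virtually nilpotent, of some Hirsch length $h$. If $X$ has negligible cut loci and $N<h+2$, then $\Gamma$ is virtually abelian.

A non-abelian torsion-free nilpotent group that is $2$-generated, or free nilpotent, is quasi-isometric to an $\MCP(0,N)$ space for some $N$ if and only if it has class $2$.
\end{cor}

Lattices in corank 1 groups show that the bounds $5$ and $h+2$ cannot be improved.

Following the strategy of \cite{MMR}, we can also combine our results with Le Donne's theorem on spaces with unique tangents.

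\begin{cor}\label{c:unique}
Let $X$ be an $\MCP(K,N)$ space with a unique metric tangent at almost every point. If $N<5$, almost every tangent is a normed space. If $N=5$ and $X$ has negligible cut loci, almost every tangent is a normed space or the sub-Riemannian Heisenberg group of dimension $3$.
\end{cor}

\subsection{Analytic dimension one}
Non-abelian Carnot groups have rank at least 2. The standard non-rectifiable spaces with a Poincar\'e inequality and analytic dimension one are those of Laakso \cite{Laakso}. Under the $\MCP$ nothing of this kind occurs.

\begin{theorem}\label{t:rankone}
Let $(X,d,\mu)$ be an $\MCP(K,N)$ space whose analytic dimension is one almost everywhere. Then
\[
0<\liminf_{r\to0}\frac{\mu(\ball(x,r))}{r}\leq\limsup_{r\to0}\frac{\mu(\ball(x,r))}{r}<\infty\qquad\text{for $\mu$-a.e.\ }x,
\]
and $X$ is $1$-rectifiable. In particular, no $\MCP(K,N)$ space is bi-Lipschitz equivalent to a Laakso space of dimension greater than one.
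\end{theorem}

\subsection{Open problems}
Our results stop short of a full structure theorem. Theorems~\ref{t:main} and~\ref{t:engel} need a map to a Carnot group, and we do not prove that a non-rectifiable space provides one. This is why Corollary~\ref{c:unique} assumes unique tangents.

\begin{conjecture}
Every $\MCP(K,N)$ space with $N<5$ is rectifiable.
\end{conjecture}

We also do not know whether the assumption on cut loci in Theorem~\ref{t:main} is needed for $k\geq3$, or whether Corollary~\ref{c:bilip} holds with Rifford's bound $Q+n-k$ from \cite{Rifford}.

\subsection*{Structure of the paper}
Section~\ref{s:prelim} contains background material and the blow-up of a non-degenerate map. In Section~\ref{s:plans} we transfer measure contraction from a space to its Carnot quotients. Theorems~\ref{t:main} and~\ref{t:engel} are proved in Sections~\ref{s:main} and~\ref{s:engel}, the corollaries in Section~\ref{s:cor}, and Theorem~\ref{t:rankone} in Section~\ref{s:rankone}.

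\section{Preliminaries}\label{s:prelim}

\subsection{Limits}
We use the following facts from \cite{Ohta}. An $\MCP(K,N)$ space satisfies the Bishop--Gromov inequality, and has Hausdorff dimension at most $N$. Every sequence of rescalings as above has a convergent subsequence. The limit satisfies the $\MCP(0,N)$, so the measure of its balls grows at most polynomially. By a diagonal argument, a tangent cone of a limit of $X$ is again a limit of $X$.

\subsection{Sub-Finsler Carnot groups}
Let $G$ be a Carnot group with identity $e$ and Haar measure $\haar$, which is bi-invariant. A norm $\|\cdot\|$ on the first layer $\R^k$ defines a left-invariant geodesic distance $d_G$, and we write $\rho(g):=d_G(e,g)$. Different norms give bi-Lipschitz equivalent distances. A Lipschitz curve $\gamma$ in $G$ is horizontal. It is determined by its starting point and its \emph{control} $V=(p\circ\gamma)'$, and its speed is $\|V\|$.

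A unit vector $v$ is \emph{exposed} if there is a linear form $\ell$ of norm one such that $v$ is the only point of the unit ball where $\ell=1$. The unit ball is the closed convex hull of the exposed vectors, and the endpoint of a curve is weakly$^*$ continuous in the control. Hence every $h\in G$ is a limit of products
\begin{equation}\label{eq:products}
\exp(s_1v_1)\cdots\exp(s_qv_q),\qquad v_i\text{ exposed},\quad s_i\geq0,\quad\textstyle\sum_is_i=\rho(h).
\end{equation}

\subsection{Blow-up of a non-degenerate map}
A \emph{submetry} is a map that sends each closed ball onto the closed ball of the same radius around the image of its center. We need the following local statement \cite[Theorem 1.11]{CKS}. Let $\varphi$ be a chart of a Lipschitz differentiability space with doubling measure. Then at almost every point $x$ of the chart, every blow-up of $\varphi$ is a submetry from the corresponding tangent cone onto $T_xX$.

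\begin{lemma}\label{l:blowup}
Let $X$ be an $\MCP(K,N)$ space with a non-degenerate Lipschitz map $f$ into $G$. Then there are a tangent cone $Y$ of $X$, a norm on the first layer of $G$, and a submetry $F:Y\to(G,d_G)$.
\end{lemma}

\begin{proof}
Choose a density point $x$ of the domain of $f$ at which the quoted statement holds and $p\circ f$ has a surjective differential $L$. Rescale $f(x)^{-1}f$ by the dilations of $G$. The rescaled maps are uniformly Lipschitz and their domains become dense, so a subsequence converges to a Lipschitz map $F:Y\to G$ on a tangent cone. The map $p\circ F$ is the composition of $L$ with a blow-up of the chart. It is therefore a submetry onto $\R^k$, if $\R^k$ is given the quotient norm induced by $L$.

The image under $F$ of a geodesic has the same length as its projection to $\R^k$. So $F$ is $1$-Lipschitz. Let $y\in Y$, $s\geq0$, and let $v$ be exposed. There is $y'$ with $d(y,y')=s$ and $pF(y')=pF(y)+sv$. The image of a unit speed geodesic from $y$ to $y'$ has a control with $\|V\|\leq1$ and $\ell(V)=1$, so $V=v$. Thus $F(y')=F(y)\exp(sv)$. By \eqref{eq:products} and properness, for every $h\in G$ there is $y'$ with $d(y,y')\leq\rho(h)$ and $F(y')=F(y)h$.
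\end{proof}

\section{Contraction plans and their quotients}\label{s:plans}

\subsection{Contraction plans}
Negligible cut loci may be lost in a limit. The following consequence of them is stable. It is close to Sturm's formulation of the $\MCP$ \cite{Sturm}.

\begin{definition}
A \emph{contraction plan} with exponent $N$ on $(Y,d,\mu)$ is a Radon measure $\Pi$ on $\Geo(Y)$ such that $(e_0,e_1)_\#\Pi=\mu\otimes\mu$ and
\begin{equation}\label{eq:plan}
(e_r,e_s)_\#\Pi\leq(s-r)^{-N}\mu\otimes\mu
\end{equation}
for $r=0$ and all $0<s\leq1$. It is \emph{two-sided} if \eqref{eq:plan} holds for all $0\leq r<s\leq1$.
\end{definition}

\begin{lemma}\label{l:limit}
Every limit of an $\MCP(K,N)$ space $X$ has a contraction plan with exponent $N$. If $X$ has negligible cut loci, the plan can be taken two-sided.
\end{lemma}

\begin{proof}
Fix $R>0$, and let $B$ be the ball of radius $R$ around the base point of the $j$-th rescaled space. For $x\in B$ choose $\pi_x$ as in Definition~\ref{d:MCP}, with $A=B$. The admissible measures form compact sets with closed graph in $x$, so the choice can be made Borel. Then $\Pi_{j,R}:=\int_B\pi_x\,d\mu(x)$ has endpoint law $\mu|_B\otimes\mu|_B$. It satisfies \eqref{eq:plan} for $r=0$, up to a factor that tends to $1$ as $j\to\infty$, uniformly in $s$.

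Suppose that $X$ has negligible cut loci. Almost every pair $(x,y)$ then determines a geodesic $\gamma$. On bounded sets, and up to a factor of the same kind, the map $(x,y)\mapsto(x,\gamma_s)$ sends $\mu\otimes\mu$ to a measure at most $s^{-N}\mu\otimes\mu$. In particular, almost every image pair again has a unique geodesic. Contract this pair towards its second point, with ratio $(s-r)/s$. The result is $(\gamma_r,\gamma_s)$, and the two bounds multiply to $(s-r)^{-N}$.

Finally let $R=R_j\to\infty$ slowly. Geodesics with endpoints in a bounded set form a precompact family, so a subsequence of the $\Pi_{j,R_j}$ converges vaguely. The endpoint law and the upper bounds pass to the limit.
\end{proof}

For the rest of this section $(Y,d,\mu)$ is a limit, and $\Pi$ is a contraction plan on it.

\subsection{Contraction towards a set}
For $S\subset Y$ closed and non-empty, and $A\subset Y$ compact, consider the compact set
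\[
Z_t(S,A):=\{\gamma_t\mid\gamma\in\Geo(Y),\ \gamma_0\in S,\ \gamma_1\in A,\ |\gamma|=d(S,\gamma_1)\}.
\]
The next proof uses an approximation by finite sets, as in \cite{CH}.

\begin{lemma}\label{l:sets}
For all $t\in(0,1]$ we have $\mu(Z_t(S,A))\geq t^N\mu(A)$.
\end{lemma}

\begin{proof}
Let first $S=\{x\}$. The geodesics from the closed ball $\bar\ball(x,\eta)$ to $A$ have $\Pi$-measure $\mu(\bar\ball(x,\eta))\mu(A)$. By \eqref{eq:plan}, their points at time $t$ fill a set of measure at least $t^N\mu(A)$. As $\eta\to0$ these sets decrease to $Z_t(S,A)$.

Let $S=\{x_1,\dots,x_q\}$. Let $C_i$ be the set of points whose nearest point of least index in $S$ is $x_i$. Suppose that $z$ lies on a geodesic from $x_i$ to $y\in C_i$. Then $x_i$ is a nearest point to $z$, and every nearest point to $z$ is a nearest point to $y$. So $z\in C_i$. The contractions towards $x_i$ of compact subsets of $A\cap C_i$ are therefore disjoint for different $i$, and we add the inequalities.

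For general $S$, only a compact part of $S$ matters, and we approximate it by finite subsets $S_j$. By compactness, $Z_t(S_j,A)$ eventually lies in any neighborhood of $Z_t(S,A)$.
\end{proof}

\subsection{Right translations}
Let now $F:Y\to(G,d_G)$ be a submetry onto a sub-Finsler Carnot group.

\begin{lemma}\label{l:flow}
Let $\Theta:Y\to(0,\infty)$ be such that $\log\Theta$ is $L$-Lipschitz. For all Borel $B\subset G$ and $h\in G$,
\[
\int_{F^{-1}(Bh)}\Theta\,d\mu\geq e^{-L\rho(h)}\int_{F^{-1}(B)}\Theta\,d\mu.
\]
\end{lemma}

\begin{proof}
For $A\subset Y$ compact, let $A^h$ be the compact set of points $y'$ such that $d(y,y')\leq\rho(h)$ and $F(y')=F(y)h$ for some $y\in A$. We claim that
\begin{equation}\label{eq:flow}
\mu(A^h)\geq\mu(A).
\end{equation}
Let first $h=\exp(sv)$, with $v$ exposed by $\ell$. Put $b:=\ell\circ p\circ F$ and $S:=\{b\geq T\}$, with $T$ large. For $y\in A$ we have $d(S,y)=T-b(y)$. The image under $F$ of a shortest unit speed path from $y$ to $S$ has control $v$, as in Lemma~\ref{l:blowup}. Take $t=1-s/T$. As $T\to\infty$, the set $Z_t(S,A)$ eventually lies in any neighborhood of $A^h$, and $t^N\to1$. So \eqref{eq:flow} follows from Lemma~\ref{l:sets}. By composition it holds for the products \eqref{eq:products}, with $\sum s_i$ as the bound on $d(y,y')$. By compactness it then holds for all $h$.

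If $A\subset F^{-1}(B)\cap\{\Theta>c\}$, then $A^h\subset F^{-1}(Bh)\cap\{\Theta>ce^{-L\rho(h)}\}$. We conclude by inner regularity and integration in $c$.
\end{proof}

\subsection{Descent to the group}
Quotients of spaces with synthetic curvature bounds are studied in \cite{GKMS,BoRi,MR}, for isometric group actions. Here no group acts on $Y$, and the measure $F_\#\mu$ may be infinite on every open set.

\begin{prop}\label{p:descent}
There is a Radon measure $P$ on the geodesics of $(G,d_G)$ starting at $e$, under which $\gamma_1$ has law $\haar$ and
\begin{equation}\label{eq:descent}
P\{\gamma_r^{-1}\gamma_s\in B\}\leq(s-r)^{-N}\haar(B)
\end{equation}
for all Borel $B\subset G$, $r=0$ and $0<s\leq1$. If $\Pi$ is two-sided, then \eqref{eq:descent} holds for all $0\leq r<s\leq1$.
\end{prop}

In particular, $(G,d_G,\haar)$ satisfies the $\MCP(0,N)$.

\begin{proof}
Fix $o\in Y$ and $a,\delta>0$, and define
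\[
g(x,y):=F(x)^{-1}F(y),\qquad w(x,y):=e^{-\delta d(o,x)-a\,d(x,y)}.
\]
Note that $\rho(g(x,y))\leq d(x,y)$. By polynomial growth, the measure $\nu:=g_\#(w\,\mu\otimes\mu)$ is finite.

\emph{The density of $\nu$.} Apply Lemma~\ref{l:flow} in the variable $y$, and then in the variable $x$. This gives
\[
\nu(Bh)\geq e^{-a\rho(h)}\nu(B),\qquad\nu(hB)\geq e^{-(a+\delta)\rho(h)}\nu(B).
\]
By the first inequality, $\nu$ is within a factor $e^{a\eta}$ of its right convolution with any continuous probability density supported in $\ball(e,\eta)$. Letting $\eta\to0$, we see that $\nu=U\haar$ with $U$ continuous. Hence, for all $g,h,h'\in G$,
\begin{equation}\label{eq:U}
U(h'gh)\geq e^{-(a+\delta)\rho(h')-a\rho(h)}U(g).
\end{equation}
In particular $U>0$.

\emph{Reweighting the plan.} Let $W(x,y):=w(x,y)/U(g(x,y))$, so that $g_\#(W\,\mu\otimes\mu)=\haar$. Put $\Pi':=W(\gamma_0,\gamma_1)\Pi$. Under $\Pi'$, the law of $g(\gamma_0,\gamma_1)$ is $\haar$.

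Let $\gamma\in\Geo(Y)$ have length $l$. We can write $g(\gamma_0,\gamma_1)=h'g(\gamma_r,\gamma_s)h$, with $\rho(h')\leq rl$ and $\rho(h)\leq(1-s)l$. Therefore
\begin{align*}
U(g(\gamma_0,\gamma_1))&\geq e^{-\delta l-a(1-s+r)l}\,U(g(\gamma_r,\gamma_s)),\\
w(\gamma_0,\gamma_1)&\leq e^{\delta l-a(1-s+r)l}\,w(\gamma_r,\gamma_s).
\end{align*}
The terms containing $a$ cancel in the quotient, and $W(\gamma_0,\gamma_1)\leq e^{2\delta l}W(\gamma_r,\gamma_s)$. Whenever \eqref{eq:plan} holds for $(r,s)$, it follows that
\begin{equation}\label{eq:almost}
\int_{\{g(\gamma_r,\gamma_s)\in B\}}e^{-2\delta|\gamma|}\,d\Pi'\leq(s-r)^{-N}\haar(B).
\end{equation}

\emph{Concentration.} Fix $\delta,\eta,R>0$. The pairs with $d(x,y)<\eta$ give $\nu(\ball(e,\eta))\geq ce^{-a\eta}$, with $c>0$ independent of $a$. By \eqref{eq:U} we obtain $U(e)\geq c'e^{-2a\eta}$, and then $U(g)\geq c'e^{-a(\rho(g)+2\eta)}$, with $c'$ independent of $a$. Let $D$ be the set of pairs with $\rho(g(x,y))\leq R$ and $d(x,y)\geq\rho(g(x,y))+3\eta$. Then
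\[
\Pi'\{(\gamma_0,\gamma_1)\in D\}\leq\frac1{c'}\iint_De^{-\delta d(o,x)-a[d(x,y)-\rho(g(x,y))-2\eta]}\,d\mu\,d\mu.
\]
By dominated convergence, this tends to $0$ as $a\to\infty$.

\emph{The limit.} Take $\delta=\eta=1/j$ and $R=j$, and choose $a$ so that the last quantity is at most $1/j$. Discard the geodesics with endpoints in $D$, and those with $\rho(g(\gamma_0,\gamma_1))>j$. Push the rest of $\Pi'$ forward by $\gamma\mapsto F(\gamma_0)^{-1}(F\circ\gamma)$. We obtain a measure on curves $\sigma$ in $G$ that start at $e$ and are $(\rho(\sigma_1)+3/j)$-Lipschitz. A subsequence of these measures converges vaguely to a measure $P$ on geodesics. Its endpoint law is $\haar$, and \eqref{eq:almost} becomes \eqref{eq:descent}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Step 1: Reduction to corank 1}
Divide the target by its layers of degree at least 3 and by a hyperplane of its second layer. The rank does not change, and the map stays non-degenerate. So we may assume that $G=\R^k\times\R$, with
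\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big),
\]
where $\omega\neq0$ is skew-symmetric. Lemmas~\ref{l:blowup} and~\ref{l:limit} and Proposition~\ref{p:descent} give a norm on $\R^k$ and a measure $P$ satisfying \eqref{eq:descent}.

For $k=2$, the one-sided statement says that a sub-Finsler Heisenberg group satisfies the $\MCP(0,N)$, so $N\geq5$ by \cite{BMRT}. From now on $X$ has negligible cut loci, and \eqref{eq:descent} holds for all $r<s$.

The curve from $e$ with control $V\in L^\infty([0,1],\R^k)$ ends at $\big(\int_0^1V,\area(V)\big)$, where
\[
\area(V):=\frac12\iint_{r<s}\omega(V(r),V(s))\,dr\,ds.
\]
Let $\Omega:=\{(x,z)\mid z>0,\ \rho(x,z)>\|x\|\}$. This set is open, and contains $(0,1)$.

\subsection{Step 2: The area swept by a geodesic}

\begin{lemma}\label{l:cubic}
Let $\gamma$ be a geodesic from $e$ to a point of $\Omega$. Let $A(r,s)$ be the last coordinate of $\gamma_r^{-1}\gamma_s$. Then for almost every $r\in(0,1)$,
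\[
0\leq A(r,r+t)=O(t^3)\qquad\text{as }t\to0^+.
\]
\end{lemma}

The forms $R_s$ below play the role of the solution of the Riccati equation in the classical theory of the second variation. We only vary the time spent at each velocity, so the norm is never differentiated.

\begin{proof}
Let $\gamma_1=(x,z)$ and $\rho=\rho(x,z)$. Let $V$ be the control of $\gamma$, so that $\|V\|=\rho$ almost everywhere. We first observe that
\begin{equation}\label{eq:max}
\int_0^1V'=x\ \text{ and }\ \int_0^1\|V'\|\leq\rho\quad\Longrightarrow\quad\area(V')\leq z.
\end{equation}
Indeed, suppose $\area(V')>z$. The area of $(1-c)V'+cx$ is continuous in $c$ and vanishes at $c=1$, so it equals $z$ for some $c\in(0,1)$. The corresponding curve reaches $(x,z)$ with length at most $(1-c)\rho+c\|x\|<\rho$, which is impossible.

Replacing $V$ on $[r,s]$ by its mean does not increase the length, and changes the area to $z-A(r,s)$. So \eqref{eq:max} gives $A(r,s)\geq0$.

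For $\theta\in L^\infty([0,1],\R)$, define a quadratic form and a linear map by
\[
q(\theta):=\area(\theta V),\qquad\Lambda\theta:=\Big(\int_0^1\theta V,\int_0^1\theta\Big)\in\R^{k+1}.
\]
Suppose $\Lambda\theta=0$. For small $c>0$, the controls $(1\pm c\theta)V$ have integral $x$ and length $\rho$. The mean of their areas is $z+c^2q(\theta)$, so $q(\theta)\leq0$ by \eqref{eq:max}. Now let $\theta$ be supported in $[0,s]$ and $\theta'$ in $[s,1]$, with $\Lambda\theta'=-\Lambda\theta$. The cross term in $q(\theta+\theta')$ is $\frac12\omega(\int\theta V,\int\theta'V)=0$. Hence
\begin{equation}\label{eq:loop}
q(\theta)+q(\theta')\leq0.
\end{equation}

Let $E_s^-$ and $E_s^+$ be the images under $\Lambda$ of the functions supported in $[0,s]$ and in $[s,1]$. These subspaces depend monotonically on $s$, so they are locally constant outside a finite set. Let $J\subset(0,1)$ be a compact interval on which both are constant, and let $E$ be their intersection. For $s\in J$ and $\xi\in E$, put
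\[
R_s(\xi):=\sup\{q(\theta)\mid\theta\text{ supported in }[0,s],\ \Lambda\theta=\xi\}.
\]
Choose linear right inverses of $\Lambda$ on $E$, with values supported in $[0,s]$ and in $[s,1]$. With \eqref{eq:loop}, they show that $R_s$ lies between two quadratic forms. It inherits the parallelogram law from $q$, so it is a quadratic form on $E$. It is clearly non-decreasing in $s$.

Let $I=[r,s]\subset J$ and $\xi:=\Lambda\mathbf 1_I$. Then $\xi\in E_s^-\cap E_r^+=E$, and $q(\mathbf 1_I)=A(r,s)$. The definition of $R_s$ gives the first inequality below, and \eqref{eq:loop} with $\theta'=-\mathbf 1_I$ gives the second:
\[
A(r,s)\leq R_s(\xi),\qquad R_r(\xi)+A(r,s)\leq0.
\]
Since $R_s-R_r$ is positive semidefinite and $|\xi|\leq C(s-r)$, we obtain
\[
2A(r,s)\leq(R_s-R_r)(\xi)\leq C^2(s-r)^2(\tr R_s-\tr R_r).
\]
The function $s\mapsto\tr R_s$ is monotone, hence differentiable almost everywhere on $J$. Countably many intervals $J$ cover almost all of $(0,1)$.
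\end{proof}

\subsection{Step 3: Conclusion}
The geodesics ending in $\Omega$ have positive $P$-measure. By Lemma~\ref{l:cubic} and Fubini's theorem, there are $r\in(0,1)$, constants $M,t_0>0$ and a set $\mathcal G$ of geodesics with $P(\mathcal G)>0$ such that
\[
\gamma_r^{-1}\gamma_{r+t}\in\{(x,z)\mid\|x\|\leq Mt,\ |z|\leq Mt^3\}\qquad\forall\gamma\in\mathcal G,\ \forall t\in(0,t_0).
\]
The set on the right has measure $Ct^{k+3}$. By \eqref{eq:descent} we get $P(\mathcal G)\leq Ct^{k+3-N}$ for all small $t$. Thus $N\geq k+3$. \hfill$\qed$

\begin{rmk}
If the norms on the spaces $T_xX$ are Euclidean, so is the norm in Lemma~\ref{l:blowup}. The bound $N\geq k+3$ then follows from Proposition~\ref{p:descent} and \cite{Rizzi}, with no assumption on cut loci.
\end{rmk}

\section{Proof of Theorem \ref{t:engel}}\label{s:engel}

Suppose that a non-degenerate map exists. As before, we obtain a norm on the first layer of the Engel group, and a measure $P$ satisfying \eqref{eq:descent} for $r=0$.

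\subsection{Step 1: Coordinates}
Let $X_2$ be a unit vector of the first layer that commutes with the second layer. Let $X_1$ be a unit vector in the kernel of a supporting functional of the unit ball at $X_2$. Then
\[
|b|\leq\|aX_1+bX_2\|,\qquad|a|\leq2\|aX_1+bX_2\|.
\]
There are coordinates $(x,y,u,z)$ in which $\haar$ is a multiple of the Lebesgue measure, which we may take to be $1$, and
\[
X_1=\partial_x,\qquad X_2=\partial_y+x\partial_u+x^2\partial_z.
\]
Fix $\varepsilon\in(0,1/2)$, and let $\eta>0$ be small depending on $\varepsilon$. By left translation, we may assume that $P$ is carried by geodesics starting at $o=(\eta,0,0,0)$. We contract the box
\[
\Omega:=[0,\eta]\times[1,2]\times[0,\varepsilon\eta/2]\times[\varepsilon^2\eta^2,2\varepsilon^2\eta^2],\qquad\haar(\Omega)=\tfrac12\varepsilon^3\eta^4.
\]

\subsection{Step 2: Geodesics to $\Omega$ stay close to the plane $x=0$}
Let $(x,y,u,z)\in\Omega$. Since $z/y\geq\varepsilon^2\eta^2/2\geq(u/y)^2$, there are real numbers $a,b$ with $a=u/y$ and $a^2+b^2=z/y$. They satisfy $|a\pm b|\leq2\varepsilon\eta\leq\eta$.

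Starting from $o$, follow $X_1$ until the first coordinate is $a+b$, and then $X_2$ for time $y/2$. Next follow $X_1$ until the first coordinate is $a-b$, and then $X_2$ for time $y/2$. Finally follow $X_1$ until the first coordinate is $x$. This curve ends at $(x,y,u,z)$, and its length is at most $y+6\eta$.

Let now $\gamma_t=(x(t),y(t),u(t),z(t))$ be any geodesic from $o$ to a point of $\Omega$, of length $l$. For $\eta\leq1/6$ we have
\[
1\leq l\leq3,\qquad|\dot y|\leq l,\qquad|\dot x|\leq6,\qquad\int_0^1(l-\dot y)\,dt\leq6\eta.
\]
Put $M:=\max|x(t)|\leq7$ and $I:=\int_0^1x(t)^2dt$. We have $|x|\geq M/2$ on an interval of length $M/14$, so $M^3\leq56I$. Hence
\[
2\varepsilon^2\eta^2\geq z(1)=\int_0^1x^2\dot y\,dt\geq I-6\eta M^2\geq I-6\eta(56I)^{2/3}\geq\frac I2-C\eta^3,
\]
with $C$ universal. For $\eta$ small, this gives $I\leq5\varepsilon^2\eta^2$.

It follows that $|y(t)|\leq3$, $|u(t)|\leq3\sqrt I\leq7\varepsilon\eta$ and $|z(t)|\leq3I\leq15\varepsilon^2\eta^2$ for all $t$. By Chebyshev's inequality, $|x(t)|\leq5\varepsilon\eta$ outside a set of times of measure $1/5$.

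\subsection{Step 3: Conclusion}
Consider the box
\[
\Omega':=\{|x|\leq5\varepsilon\eta,\ |y|\leq3,\ |u|\leq7\varepsilon\eta,\ |z|\leq15\varepsilon^2\eta^2\}.
\]
Its measure is $C'\varepsilon^4\eta^4$, with $C'$ universal. Every geodesic from $o$ to $\Omega$ lies in $\Omega'$ for a set of times $t\in[1/2,1]$ of measure at least $1/4$. By \eqref{eq:descent},
\[
\tfrac18\varepsilon^3\eta^4=\tfrac14\haar(\Omega)\leq\int_{1/2}^1P\{\gamma_t\in\Omega'\}\,dt\leq2^{N-1}C'\varepsilon^4\eta^4.
\]
This is false for $\varepsilon$ small. \hfill$\qed$

\section{Proof of the corollaries}\label{s:cor}

\subsection{Proof of Corollary \ref{c:bilip}}
Let $Y$ be a limit of $X$ and $f:Y\to G$ a bi-Lipschitz homeomorphism. The space $Y$ satisfies the $\MCP(0,N)$, so $N\geq Q$. For every linear form $\ell\neq0$, the pointwise Lipschitz constant of $\ell\circ p\circ f$ is positive everywhere. Hence $f$ is non-degenerate, and so is its composition with any quotient map of Carnot groups. By Theorem~\ref{t:engel}, the group $G$ has no Engel quotient.

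We have $Q\geq5$ unless $G$ is the three-dimensional Heisenberg group. In that case $N\geq5$ by the last sentence of Theorem~\ref{t:main}.

Assume that $X$ has negligible cut loci. Tangent cones of $Y$ are limits of $X$, so they carry two-sided plans. This is all that Section~\ref{s:main} uses, and we obtain $N\geq k+3$, where $k$ is the rank of $G$. If $G$ has corank 1, then $k+3=n+2$. Otherwise $Q\geq n+2$. \hfill$\qed$

\subsection{Proof of Corollary \ref{c:groups}}
We may assume that $\Gamma$ is infinite. Since $X$ is doubling, $\Gamma$ has polynomial growth, so it is virtually nilpotent \cite{Gromov}. By \cite{Pansu}, its cone at infinity is a sub-Finsler Carnot group $G$ of dimension $h$. The step of $G$ is the class of a torsion-free nilpotent subgroup of finite index. Every cone at infinity of $X$ is bi-Lipschitz equivalent to $G$, so the first assertions follow from Corollary~\ref{c:bilip}.

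If $\Gamma$ is torsion-free, of class at least 3, and $2$-generated or free nilpotent, then $G$ has an Engel quotient. If $\Gamma$ is torsion-free of class 2, it is a lattice in a Carnot group of step 2, which satisfies some $\MCP(0,N)$ by \cite{BadRif}. \hfill$\qed$

\subsection{Proof of Corollary \ref{c:unique}}
By \cite{LeDonne}, if a geodesic space with a locally doubling measure has unique tangents almost everywhere, then almost every tangent is isometric to a sub-Finsler Carnot group $G$. If $N<5$, then $G$ is abelian by Corollary~\ref{c:bilip}.

Let $N=5$, let $X$ have negligible cut loci, and let $G$ be non-abelian. Then $n\leq3$, so $G$ is the Heisenberg group. Apply Proposition~\ref{p:descent} to the identity map. It shows that $G$, with its own distance and the Haar measure, satisfies the $\MCP(0,5)$. By \cite{BMRT}, the distance is sub-Riemannian. \hfill$\qed$

\section{Proof of Theorem \ref{t:rankone}}\label{s:rankone}

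As in \cite{Li}, we differentiate distance functions directly on $X$. Cover almost all of $X$ by disjoint charts, with real-valued Lipschitz coordinates $\varphi$. For $f$ Lipschitz, define $Df$ almost everywhere by
\[
f(y')-f(y)=Df(y)\,\frac{\varphi(y')-\varphi(y)}{\Lip\varphi(y)}+o(d(y,y')),
\]
where $\Lip$ is the pointwise Lipschitz constant. The operator $D$ is linear and satisfies the Leibniz rule, and $|Df|=\Lip f$. In particular $Dd_x=\pm1$ almost everywhere, where $d_x:=d(x,\cdot)$.

\subsection{Step 1: The Laplacian of the distance}
Fix $x$. Let $\chi\geq0$ be Lipschitz, with compact support in $A\setminus\{x\}$, where $A$ is a ball centered at $x$. Let $y\neq x$ be a point where $\chi$ and $d_x$ are differentiable, and let $\gamma$ be any geodesic from $x$ to $y$. Since $d_x(\gamma_t)-d_x(y)=-(1-t)d_x(y)$, we have
\[
\lim_{t\to1}\frac{\chi(\gamma_t)-\chi(y)}{1-t}=-d_x(y)\,D\chi(y)\,Dd_x(y).
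\]
Let $\pi$ be as in Definition~\ref{d:MCP}. For $t$ close to $1$,
\[
\int\chi(\gamma_t)\,d\pi\leq(1+C(1-t))\int\chi\,d\mu,
\]
with $C$ depending only on $K$, $N$ and the radius of $A$. By dominated convergence, $-\int d_x\,D\chi\,Dd_x\,d\mu\leq C\int\chi\,d\mu$. Replacing $\chi$ by $\chi/d_x$, we obtain
\[
\Delta_x(\chi):=-\int D\chi\,Dd_x\,d\mu\leq C\int\frac{\chi}{d_x}\,d\mu.
\]
So $\Delta_x$ is a Radon measure on $X\setminus\{x\}$ with non-positive singular part. Let $\lambda_x$ be the density of its absolutely continuous part.

\subsection{Step 2: The function $|\lambda_x|$ does not depend on $x$}
This is a locality property, analogous to the one for the Euclidean Laplacian in \cite{APR}. Fix $x,x_0\in X$ and $\sigma\in\{\pm1\}$. Put
\[
f:=d_x-\sigma d_{x_0},\qquad\nu:=\Delta_x-\sigma\Delta_{x_0},\qquad\lambda:=\lambda_x-\sigma\lambda_{x_0}.
\]
Then $|Df|\in\{0,2\}$ almost everywhere, and the sets $\{Df=0\}$ for the two values of $\sigma$ cover almost all of $X$. It is enough to show that $\lambda=0$ almost everywhere on $\{Df=0\}$.

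At almost every point $y$ of this set, writing $B_r=\ball(y,r)$, we have
\[
\sup_{B_r}|f-f(y)|=o(r),\qquad|\nu-\lambda(y)\mu|(B_r)=o(\mu(B_r)).
\]
Let $0\leq\chi\leq1$ be $1/r$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$. Testing $\nu$ with $\chi\cdot(f-f(y))$ gives
\[
2\int_{B_r}|Df|\,d\mu\leq\int\chi|Df|^2\,d\mu\leq o(r)\,\mu(B_{2r})+o(1)\int_{B_{2r}}|Df|\,d\mu.
\]
Set $m(r):=(r\mu(B_r))^{-1}\int_{B_r}|Df|\,d\mu$. By doubling, $m(r)\leq o(1)(1+m(2r))$. Since $m(r)\leq2/r$, iteration gives $m(r)\to0$. Therefore
\[
\int\chi\,d\nu=-\int D\chi\,Df\,d\mu=o(\mu(B_r)),
\]
and $\lambda(y)=0$.

\subsection{Step 3: Conclusion}
Fix $x_0$, and let $x\neq x_0$ be a Lebesgue point of $|\lambda_{x_0}|$. By the two previous steps, $\Delta_x\leq|\lambda_{x_0}|\mu$ on a punctured neighborhood of $x$. Put $v(r):=\mu(\ball(x,r))$. By the Bishop--Gromov inequality, the measure of balls with a fixed center is a locally Lipschitz function of the positive radius. In particular, spheres are negligible.

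Test $\Delta_x$ with $(\zeta(d_x)-\eta)_+$ and let $\eta\to0$, where $\zeta(s):=(1-|s/r-1|)_+$. For small $r$ we obtain
\[
\frac{v(2r)-2v(r)}r\leq\int_{\ball(x,2r)}|\lambda_{x_0}|\,d\mu\leq Cv(2r),\qquad\text{that is}\qquad\frac{v(r)}r\geq(1-Cr)\frac{v(2r)}{2r}.
\]
Iterating over dyadic radii, we get $\liminf_{r\to0}v(r)/r>0$. On the other hand, $\ball(x,r)$ lies in an annulus of width $2r$ centered at $x_0$, so $v(r)=O(r)$. A Lipschitz differentiability space with $1$-dimensional charts, and with positive lower and finite upper $1$-densities, is $1$-rectifiable \cite[Theorem 1.2]{BL}.

Finally, suppose that an $\MCP(K,N)$ space $X$ is bi-Lipschitz equivalent to a Laakso space of dimension $Q>1$. Laakso spaces have Lipschitz dimension one \cite{CK}, and the Lipschitz dimension bounds the analytic dimension \cite{David}. So the theorem applies to $X$. By the density bounds, its tangent cones at almost every point are Ahlfors $1$-regular. But every tangent cone of an Ahlfors $Q$-regular space has Hausdorff dimension $Q$, a contradiction. \hfill$\qed$

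\end{document}
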